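\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\diam}{diam}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ts}{\mathcal T^s}

\title[Daugavet and diameter two properties in tensor products]{Emergence of the Daugavet property and loss of the diameter two property in tensor product spaces}
\author{Claude}
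\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve two problems on the geometry of tensor products of Banach spaces. First, a projective or injective tensor product can have the Daugavet property although none of its factors has it. In the projective case the result is quantitatively optimal, and spaces with slices of any prescribed small diameter can have a tensor power with the Daugavet property. Second, the diameter two property is not inherited by projective tensor products, even from both factors. Every separable space containing $c_0$ has an equivalent norm with the diameter two property for which the unit ball of the projective tensor square has a point of weak-to-norm continuity. Assuming the Daugavet property on one of the factors does not restore the diameter two property. Finally, among spaces with the Radon--Nikod\'ym property, only the spaces $\ell_1(\Gamma)$ always preserve it.
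\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} (DP) when the identity
$$\Vert I+T\Vert=1+\Vert T\Vert$$
holds for all rank-one operators $T$ on $X$. The model examples are $C[0,1]$ and $L_1[0,1]$. In \cite{kssw} this identity was translated into a statement about slices of the unit ball, and in \cite{shv} into one about weakly open sets. As a consequence, the DP implies the \emph{diameter two property} (D2P): all non-empty relatively weakly open subsets of $B_X$ have diameter two. Asking the same of slices, or of convex combinations of slices, gives the weaker \emph{slice-D2P} and the stronger \emph{SD2P}, both of which also follow from the DP.

Two questions have guided the study of these properties in tensor products. D.~Werner asked whether the DP passes from $X$ and/or $Y$ to $X\pten Y$ and $X\iten Y$ \cite[Section 6, Question (3)]{werner}. T.~Abrahamsen, V.~Lima and O.~Nygaard asked how the diameter two properties are preserved by tensor products \cite[Section 5, Question (b)]{aln}.

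For the DP, one factor is not enough \cite{kkw}. Positive results with two factors were obtained by A.~Rueda Zoca, P.~Tradacete and I.~Villanueva \cite{rtv} for $L_1$-spaces and $L_1$-preduals, and were extended in \cite{mr,rueda24}. Very recently, S.~Hamad \cite{hamad2} showed that two factors are not enough in general. This leaves the opposite direction.

\begin{question}\label{q:converse}
Suppose that $X\pten Y$, or $X\iten Y$, has the Daugavet property. Must $X$ or $Y$ have it?
\end{question}

M.~Mart\'in, J.~Mer\'i and A.~Quero \cite{mmq} gave affirmative answers under additional hypotheses. In the projective case it suffices that one of the unit balls be slicely countably determined, or that one of the dual norms have a point of Fr\'echet differentiability. In the injective case it suffices that one of the norms have such a point. As far as we know, the general case has remained open for both tensor norms.

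As for diameter two properties, $X\pten Y$ inherits the slice-D2P from either factor \cite[Theorem 2.7]{aln}. It inherits the SD2P from both factors \cite[Corollary 3.6]{blr2}, but not from one \cite{llr2}. The D2P itself has resisted, because a weakly open subset of $B_{X\pten Y}$ need not contain any elementary tensor. It is known that $X\pten Y$ has the D2P for every $Y$ if $X$ is an infinite-dimensional $C(K)$ space \cite{abr}, an infinite-dimensional $L_1$-predual, or a space with the weak operator Daugavet property \cite{rueda24}. The basic question, which is part of \cite[Section 5, Question (b)]{aln} and \cite[Question 4.2]{llr}, was still unanswered (see the introduction of \cite{rueda24}).

\begin{question}\label{q:d2p}
Does $X\pten Y$ have the D2P when $X$ has it? Does it when both $X$ and $Y$ have it?
\end{question}

Our main results answer both questions in the negative.

\begin{theorem}\label{theo:daugavet}
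For every $0<r\leq1$ there are a renorming $Z_r$ of $L_1[0,1]$ and a renorming $V_r$ of $C[0,1]$ such that, for all $N\in\mathbb N$ and $r_1,\ldots,r_N\in(0,1]$, the following are equivalent:
\begin{enumerate}
\item $Z_{r_1}\pten\cdots\pten Z_{r_N}$ has the Daugavet property.
\item $V_{r_1}\iten\cdots\iten V_{r_N}$ has the Daugavet property.
\item $r_1+\cdots+r_N\geq2$.
\end{enumerate}
In particular, $Z_1\pten Z_1$ and $V_1\iten V_1$ have the Daugavet property, while $Z_1$ and $V_1$ fail it.
\end{theorem}

\begin{theorem}\label{theo:pc}
Every separable Banach space containing an isomorphic copy of $c_0$ has a renorming $X$ with the D2P such that $B_{X\pten X}$ has a point of weak-to-norm continuity.
\end{theorem}

\begin{theorem}\label{theo:mixed}
There are separable Banach spaces $X$ with the Daugavet property and $Y$ with the D2P such that $B_{X\pten Y}$ has non-empty relatively weakly open subsets of arbitrarily small diameter.
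\end{theorem}

Theorem \ref{theo:daugavet} is proved in Section \ref{sec:daugavet}. The distance from a space to the DP is measured by an index $\Ts\in[0,2]$, which equals $2$ exactly for spaces with the DP. This index is subadditive under projective tensor products, and the theorem shows that for positive indices there is no other obstruction (Corollary \ref{cor:index}). For instance, for $N\geq2$ the unit ball of $Z_{2/N}$ has slices of diameter less than $5/N$, and yet the $k$-th projective tensor power of $Z_{2/N}$ has the DP precisely when $k\geq N$.

\smallskip

Section \ref{sec:pc} contains the proof of Theorem \ref{theo:pc}. Its main tool is a lemma by which a weak neighbourhood in $B_{X\pten Y}$ controls the representations of its elements. In Section \ref{sec:mixed} we use the same lemma to prove Theorem \ref{theo:mixed}. The positive results recalled above show that these theorems are sharp in two respects. The point in Theorem \ref{theo:pc} cannot be a denting point, and the space $Y$ in Theorem \ref{theo:mixed} cannot have the SD2P.

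\smallskip

In Section \ref{sec:further} we ask which factors $Y$ do preserve the D2P. If $Y$ has the Radon--Nikod\'ym property, then $X\pten Y$ has the D2P for all $X$ with the D2P exactly when $Y=\ell_1(\Gamma)$. If $Y$ is locally uniformly rotund, then $X\pten Y$ has the D2P for all $X$ with the DP exactly when $Y$ is isometric to a subspace of an $L_1$-space.

\subsection{Terminology}
All Banach spaces are real and non-zero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $\co$, $\aco$ for convex and absolutely convex hulls. Slices are the sets
$$S(B_X,x^*,\alpha):=\{x\in B_X:x^*(x)>1-\alpha\},\qquad x^*\in S_{X^*},\ \alpha>0.$$
A \emph{point of weak-to-norm continuity} of $B_X$ is a point having relative weak neighbourhoods in $B_X$ of arbitrarily small diameter.

By \cite{kssw}, $X$ has the DP if and only if $\sup_{y\in S}\Vert x+y\Vert=2$ for every $x\in S_X$ and every slice $S$ of $B_X$. Equivalently, the \emph{Daugavet index of thickness}
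$$\Ts(X):=\inf\{t>0: S\subseteq x+tB_X\text{ for some }x\in S_X\text{ and some slice }S\text{ of }B_X\}$$
equals $2$ (see \cite{hllnr,rueda18}). By \cite[Lemma 3]{shv}, slices may be replaced in the first statement by non-empty relatively weakly open sets. Applying this successively to the points of a finite net gives the following fact. If $X$ has the DP, $W\subseteq B_X$ is non-empty and relatively weakly open, $E\subseteq X$ is a finite-dimensional subspace and $\eps>0$, then some $x\in W$ satisfies
\begin{equation}\label{eq:shv}
\Vert e+tx\Vert\geq(1-\eps)(\Vert e\Vert+|t|)\qquad(e\in E,\ t\in\mathbb R).
\end{equation}

Our reference for tensor products is \cite{ryan}. The unit ball of the projective tensor product $X\pten Y$ is $\overline{\co}(B_X\otimes B_Y)$, and its dual is the space of bounded bilinear forms on $X\times Y$. This product is associative and commutative, and $L_1(\mu)\pten X=L_1(\mu,X)$. The norm of the injective tensor product $X\iten Y$ is $\Vert z\Vert=\sup|(x^*\otimes y^*)(z)|$, where $x^*$ and $y^*$ run through any norming subsets of $B_{X^*}$ and $B_{Y^*}$.

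\section{Tensor products of spaces failing the Daugavet property can have it}\label{sec:daugavet}

In this section we prove Theorem \ref{theo:daugavet}. We begin with the restriction that the factors must satisfy.

\begin{proposition}\label{prop:subadd}
For all Banach spaces $X_1,\ldots,X_N$,
$$\Ts(X_1\pten\cdots\pten X_N)\leq\Ts(X_1)+\cdots+\Ts(X_N).$$
\end{proposition}

\begin{proof}
Suppose that $S(B_{X_i},x_i^*,\alpha)\subseteq x_i+t_iB_{X_i}$, with $x_i\in S_{X_i}$ and a common $\alpha<1$. Let $y_i\in B_{X_i}$ satisfy $\prod_ix_i^*(y_i)>1-\alpha$. After an even number of changes of sign, $x_i^*(y_i)>1-\alpha$ for all $i$. Hence $\Vert\bigotimes_iy_i-\bigotimes_ix_i\Vert\leq\sum_it_i$.

A convex combination of elementary tensors of the unit ball which lies in the slice given by $\bigotimes_ix_i^*$ and $\alpha\eps$ assigns weight greater than $1-\eps$ to tensors of this kind. These combinations are dense in the slice. So the slice lies in the ball of centre $\bigotimes_ix_i$ and radius $\sum_it_i+2\eps$.
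\end{proof}

Let $\mathcal D$ be the set of probability densities in $L_1[0,1]$, and let $\one$ denote the constant function one. For $0<r\leq1$, let $Z_r$ be $L_1[0,1]$ with the unit ball
$$B_{Z_r}:=\overline{\aco}\big(\mathcal D\cup r^{-1}(\one-\mathcal D)\big).$$
Then $B_{L_1}\subseteq B_{Z_r}\subseteq\frac2rB_{L_1}$, and $Z_r^*$ is $L_\infty[0,1]$ with the norm
$$\Vert g\Vert=\max\Big\{\Vert g\Vert_\infty,\ \frac1r\Big\Vert g-\int_0^1g\Big\Vert_\infty\Big\}.$$
We let $V_r$ be $C[0,1]$ with this last norm.

The integral is a norm-one functional on $Z_r$, so $\one\in S_{Z_r}$. Every density is within distance $r$ of $\one$, and the remaining generators of $B_{Z_r}$ have integral $0$ or $-1$. Hence $S(B_{Z_r},\one,\alpha)\subseteq\one+(r+2\alpha)B_{Z_r}$, and therefore
\begin{equation}\label{eq:indexZr}
\Ts(Z_r)\leq r.
\end{equation}

Fix $r_1,\ldots,r_N\in(0,1]$ and put
$$Z:=Z_{r_1}\pten\cdots\pten Z_{r_N},\qquad V:=V_{r_1}\iten\cdots\iten V_{r_N}.$$
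Then $Z$ is $L_1([0,1]^N)$ with an equivalent norm, and $Z^*$ is $L_\infty([0,1]^N)$ with an equivalent norm that dominates $\Vert\cdot\Vert_\infty$. Since $B_{Z_r}$ is norming for $V_r$, the space $V$ is isometrically the subspace $C([0,1]^N)$ of $Z^*$. The ball $B_Z$ is the closed convex hull of the tensors
\begin{equation}\label{eq:basic}
x=\theta\,x_1\otimes\cdots\otimes x_N,\qquad\theta=\pm1,\quad x_i\in\{f_i,\ r_i^{-1}(\one-f_i)\},\quad f_i\in\mathcal D,
\end{equation}
which we call \emph{basic}.

As in the treatment of $L_1$ in \cite[Section 4]{rtv}, we will use operators which alter functions only on a small set. Here they cannot send the new vector to an arbitrary point, so we let them record a small displacement in an auxiliary two-dimensional space. Let $M_r$ be a plane with basis $u,v$ and unit ball $\aco\{u,\,v,\,r^{-1}(v-u)\}$, and put $M:=M_{r_1}\pten\cdots\pten M_{r_N}$. The next lemma says that the displacements add up in the tensor product.

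\begin{lemma}\label{lem:hexagon}
If $\sum_ir_i\geq2$, there are $\varphi,\psi\in M^*$ such that $|\varphi(w)|+|\psi(w)|\leq\Vert w\Vert$ for all $w\in M$ and
$$\varphi(u^{\otimes N})=\psi(v^{\otimes N})=1,\qquad\varphi(v^{\otimes N})=\psi(u^{\otimes N})=0.$$
\end{lemma}

\begin{proof}
Define functionals $\sigma,\tau$ on the plane by $\sigma(u)=\sigma(v)=\tau(v)=1$ and $\tau(u)=0$. Put $p_i:=r_i/\sum_jr_j\leq r_i/2$ and
$$\psi(w_1\otimes\cdots\otimes w_N):=\sum_{i=1}^Np_i\,\tau(w_i)\prod_{j\neq i}\sigma(w_j),\qquad\varphi:=\sigma^{\otimes N}-\psi.$$
The four stated values are immediate. It remains to check that $|\varphi|+|\psi|\leq1$ on the tensors with $w_i\in\{u,v,r_i^{-1}(v-u)\}$ for all $i$. Note that $\sigma$ vanishes on the third of these vectors.

If no factor is of the third kind, then $0\leq\psi\leq1$ and $\varphi=1-\psi$. If only the $i$-th factor is, then $\psi=-\varphi=p_i/r_i\leq1/2$. If at least two factors are, then $\psi=\varphi=0$.
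\end{proof}

\begin{lemma}\label{lem:modify}
Assume that $\sum_ir_i\geq2$ and let $\eps>0$. There is $\delta>0$ with the following property. Let $H\in B_{Z^*}$, let $x$ be as in \eqref{eq:basic}, and let $\beta_i:[0,1]\to[0,1]$ be measurable functions with $\int\beta_i<\delta$ and $\beta_if_i=f_i$. Then there is $H'\in Z^*$ such that
\begin{enumerate}
\item $\Vert H'\Vert\leq1+\eps$ and $H'(x)>1-\eps$;
\item $H'=H$ on the set $\{t\in[0,1]^N:\beta_1(t_1)=\cdots=\beta_N(t_N)=0\}$;
\item $H'$ is a continuous function if $H$ and all the $\beta_i$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta$ so that $\kappa:=2\delta/\min_ir_i$ satisfies $(1+\kappa)^N<1+\eps$. Put $c_i:=v$ if $x_i=f_i$, and
$$c_i:=u-r_iv=(1-r_i)u+r_i(u-v)$$
otherwise. In both cases $\Vert c_i\Vert\leq1$ and $\Vert c_i-u\Vert\leq r_i$ in $M_{r_i}$; here we use that $1-r_i+r_i^2\leq1$. Define $R_i:Z_{r_i}\to M_{r_i}\pten Z_{r_i}$ by
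$$R_if:=u\otimes(1-\beta_i)f+\Big(\int\beta_if\Big)\,c_i\otimes\one.$$

Let $f\in\mathcal D$ and $s:=\int\beta_if$. Then $R_if=(1-s)\,u\otimes g+s\,c_i\otimes\one$ for some $g\in\mathcal D$. Consequently,
$$\Vert R_if\Vert\leq1,\qquad\Vert R_if-u\otimes\one\Vert\leq(1-s)\Vert g-\one\Vert+s\Vert c_i-u\Vert\leq r_i.$$
Moreover, $R_i\one-u\otimes\one=(\int\beta_i)\,c_i\otimes\one-u\otimes\beta_i$ has norm at most $2\delta$. Thus $\Vert R_i(\one-f)\Vert\leq r_i+2\delta$, and so $\Vert R_i\Vert\leq1+\kappa$. Since $R_if_i=c_i\otimes\one$, the choice of $c_i$ gives in both cases
$$\Vert R_ix_i-v\otimes\one\Vert\leq\kappa.$$

After reordering the factors, $R:=R_1\otimes\cdots\otimes R_N$ maps $Z$ into $M\pten Z$, and
$$\Vert R\Vert\leq1+\eps,\qquad\Vert Rx-\theta\,v^{\otimes N}\otimes\one\Vert\leq(1+\kappa)^N-1<\eps.$$
The integral $\one\in Z^*$ has norm one. By Lemma \ref{lem:hexagon}, the functional $\varphi\otimes H+\theta\,\psi\otimes\one$ therefore has norm at most one on $M\pten Z$. Its value at $\theta\,v^{\otimes N}\otimes\one$ is $1$. Hence
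$$H':=(\varphi\otimes H+\theta\,\psi\otimes\one)\circ R$$
satisfies (1).

For $J\subseteq\{1,\ldots,N\}$, let $c_J\in M$ be the elementary tensor whose $i$-th factor is $c_i$ for $i\in J$ and $u$ for $i\notin J$. Let $H_J$ be obtained from $H$ by integrating out the variables in $J$. Expanding $R$, we see that $H'$ is the function
$$H'(t)=\sum_J\ \prod_{i\in J}\beta_i(t_i)\prod_{i\notin J}\big(1-\beta_i(t_i)\big)\,\big[\varphi(c_J)H_J(t)+\theta\psi(c_J)\big].$$
This gives (3). It also gives (2), because $\varphi(c_\emptyset)=1$ and $\psi(c_\emptyset)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:daugavet}]
(1)$\Rightarrow$(3) follows from Proposition \ref{prop:subadd} and \eqref{eq:indexZr}.

(2)$\Rightarrow$(3). Suppose that $\alpha+\sum_ir_i<2$ for some $\alpha>0$. Let $H$ belong to the slice $\{H\in B_V:\int H>1-\alpha\}$. For densities $f_i$ we have $\Vert\bigotimes_if_i-\one\Vert_Z\leq\sum_ir_i$, so
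$$0\leq(\one-H)\Big(\bigotimes_if_i\Big)\leq\alpha+\sum_ir_i.$$
If a basic tensor $x$ has a factor $r_i^{-1}(\one-f_i)$, then its integral is zero and $|(\one-H)(x)|\leq1$. Therefore $\Vert\one-H\Vert\leq\max\{1,\alpha+\sum_ir_i\}<2$ on the whole slice, and $V$ fails the DP.

(3)$\Rightarrow$(1). Take $z\in S_Z$, a slice $S$ of $B_Z$ and $0<\eps<1$. Let $\delta$ be given by Lemma \ref{lem:modify}, and pick $H\in S_{Z^*}$ with $H(z)=1$. Choose $n>1/\delta$ so that $\int_U|z|<\eps/3$ for every set $U$ of measure at most $N/n$.

The slice $S$ contains a basic tensor $x$. This tensor depends affinely on each $f_i$, and each $f_i$ is a convex combination of densities supported on intervals of length $1/n$. Changing one $f_i$ at a time, we may thus assume that $f_i$ is supported on such an interval $I_i$, with $x$ still in $S$.

Apply Lemma \ref{lem:modify} with $\beta_i:=\chi_{I_i}$. The function $H'-H$ is bounded by $3$ and vanishes outside a set of measure at most $N/n$, so $H'(z)>1-\eps$. Hence
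$$\Vert z+x\Vert\geq\frac{H'(z+x)}{1+\eps}>\frac{2-2\eps}{1+\eps},$$
and $Z$ has the DP.

(3)$\Rightarrow$(2). Take $G\in S_V$, a slice $S=S(B_V,\mu,\alpha)$ and $H\in S$. Note that $\mu$ is a finite Borel measure on $[0,1]^N$. Let $0<\eps<1$ be so small that $(\mu(H)-\eps)/(1+\eps)>1-\alpha$, and let $\delta$ be given by Lemma \ref{lem:modify}.

Pick a basic tensor $x$ with $G(x)>1-\eps$. Keep $\theta$ and the kind of each factor fixed, and let the densities vary. Then
$$G(x)=\int_{[0,1]^N}\widetilde G(t)f_1(t_1)\cdots f_N(t_N)\,dt,$$
where $\widetilde G$ is a linear combination of $G$ and its partial integrals. Thus $\widetilde G$ is continuous, and $\widetilde G>1-\eps$ on a non-empty open box.

Choose $s$ in this box so that no $s_i$ is an atom of the $i$-th marginal of $|\mu|$. Next choose continuous functions $\beta_i:[0,1]\to[0,1]$, equal to $1$ near $s_i$, with supports so small that their product lies in the box, $\int\beta_i<\delta$, and
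$$|\mu|\big(\{t:\beta_i(t_i)\neq0\text{ for some }i\}\big)<\eps/3.$$
Replace each $f_i$ by a density supported in $\{\beta_i=1\}$. We still have $G(x)>1-\eps$.

Lemma \ref{lem:modify} now gives $H'\in V$ with $\Vert H'\Vert\leq1+\eps$, $H'(x)>1-\eps$ and $\mu(H')>\mu(H)-\eps$. Hence $H'/(1+\eps)\in S$ and
$$\Big\Vert G+\frac{H'}{1+\eps}\Big\Vert>1-\eps+\frac{1-\eps}{1+\eps}.$$
Letting $\eps\to0$, we conclude that $V$ has the DP.
\end{proof}

It follows that Proposition \ref{prop:subadd} cannot be improved.

\begin{corollary}\label{cor:index}
We have $\Ts(Z_{r_1}\pten\cdots\pten Z_{r_N})=\min\{2,\sum_ir_i\}$. Consequently, given $t_1,\ldots,t_N\in(0,2]$, there are spaces $X_i$ with $\Ts(X_i)=t_i$ whose projective tensor product has the Daugavet property if, and only if, $\sum_it_i\geq2$.
\end{corollary}

\begin{proof}
The upper bound follows from Proposition \ref{prop:subadd} and \eqref{eq:indexZr}, and equality for $\sum_ir_i\geq2$ is part of Theorem \ref{theo:daugavet}. If $\sum_ir_i<2$, put $s:=1-\frac12\sum_ir_i$. Then $Z\pten Z_s\pten Z_s$ has the DP, so $2\leq\Ts(Z)+2s$, that is, $\Ts(Z)\geq\sum_ir_i$.

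In the last assertion, necessity is Proposition \ref{prop:subadd}. For sufficiency take $X_i:=Z_{t_i/2}\pten Z_{t_i/2}$.
\end{proof}

\begin{remark}
The phenomenon already occurs among classical spaces. For $1<p<\infty$ the space $\ell_p(L_1)$ fails the DP, but $\ell_p(L_1)\pten\ell_q(L_1)$ has it whenever $1<p,q<\infty$ and $1/p+1/q\geq1$.

Indeed, let $H$ norm a unit vector $z$ of the tensor product. By the convexity argument used above, any slice contains a tensor $x\otimes y$ of unit vectors whose coordinates are all supported on a set $A$ of arbitrarily small measure. Take norming functionals $x^*,y^*$ for $x,y$ which are supported on $A$, and put
$$H'(f,g):=H(\chi_{A^c}f,\chi_{A^c}g)+x^*(f)y^*(g).$$
We have $\Vert\chi_Af\Vert^p+\Vert\chi_{A^c}f\Vert^p\leq\Vert f\Vert^p$, and likewise for $g$ and $q$. So $\Vert H'\Vert\leq1$ by H\"older's inequality. Finally, $H'(x\otimes y)=1$, and $H'(z)\to1$ as the measure of $A$ tends to zero.
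\end{remark}

\section{The projective tensor product does not preserve the D2P}\label{sec:pc}

In this section we prove Theorem \ref{theo:pc}. We first embed any separable space in a space with the D2P, by attaching a new $c_0$-direction to each point of a dense subset of its unit ball. This idea goes back to \cite{aor}, and it was used in \cite{blr1} to separate the D2P from the SD2P.

Let $E$ be a separable Banach space and let $(u_k)$ be a dense sequence in $B_E$. Let $D(E)$ be the space $E\oplus c_0$ with the norm
\begin{equation}\label{eq:DE}
\Vert a+\xi\Vert:=\sup\big\{|f(a)|+|\xi(k)|\,(1-|f(u_k)|):f\in B_{E^*},\ k\in\mathbb N\big\}.
\end{equation}
We have $\max\{\Vert a\Vert,\Vert\xi\Vert_\infty\}\leq\Vert a+\xi\Vert\leq\Vert a\Vert+\Vert\xi\Vert_\infty$. So $E$ and $c_0$ sit isometrically in $D(E)$, and the natural projection onto $E$ has norm one.

\begin{lemma}\label{lem:DE}
The space $D(E)$ has the D2P.
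\end{lemma}

\begin{proof}
A non-empty relatively weakly open subset $W$ of the unit ball contains a point $a+\xi$ of norm less than one with $\xi$ finitely supported. Choose $k_n\to\infty$ with $u_{k_n}\to a$, and put $x_n^\pm:=u_{k_n}+\xi\pm e_{k_n}$, where $(e_k)$ is the basis of $c_0$.

Let $n$ be large. In the formula \eqref{eq:DE} for $\Vert x_n^\pm\Vert$, the terms with $k=k_n$ equal $1$, and the others are at most $\Vert u_{k_n}+\xi\Vert<1$. Since $x_n^\pm\to a+\xi$ weakly, both points eventually belong to $W$. Their distance is $2$.
\end{proof}

We will repeatedly use the usual averaging over signs. If $\xi_1,\ldots,\xi_n\in B_{c_0}$ have disjoint supports and $x_1,\ldots,x_n$ lie in a Banach space, then
\begin{equation}\label{eq:average}
\Big\Vert\sum_{i=1}^nx_i\otimes\xi_i\Big\Vert
=\Big\Vert\mathbb E\Big(\sum_{i=1}^n\theta_ix_i\Big)\otimes\Big(\sum_{i=1}^n\theta_i\xi_i\Big)\Big\Vert
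\leq\mathbb E\Big\Vert\sum_{i=1}^n\theta_ix_i\Big\Vert
\end{equation}
in the projective norm, where $\mathbb E$ is the average over $\theta\in\{-1,1\}^n$. To take advantage of this, we need tensors with a very rigid representation.

\begin{definition}\label{def:exposed}
Let $E,F$ be Banach spaces, let $T$ be a compact metric space, and let $t\mapsto(a_t,b_t)\in B_E\times B_F$ be norm continuous. We call $(a_t,b_t)_{t\in T}$ an \emph{exposed family} if the following hold.
\begin{itemize}
\item[(E1)] $a_s\neq\pm a_t$ and $b_s\neq\pm b_t$ whenever $s\neq t$.
\item[(E2)] There is a norm-one bilinear form $G$ on $E\times F$, with $G(a_t,b_t)=1$ for all $t$, such that every sequence $(a^m,b^m)$ in $B_E\times B_F$ with $G(a^m,b^m)\to1$ has a subsequence converging in norm to $\pm(a_t,b_t)$ for some $t$.
\item[(E3)] For every clopen set $T'\subseteq T$ there is a bounded bilinear form $H$ with $H(a_t,b_t)=\chi_{T'}(t)$ for all $t$.
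\end{itemize}
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $t\mapsto(a_t,b_t)$ be continuous on a compact metric space $T$, and suppose that
$$B_E=\overline{\aco}(\{a_t:t\in T\}\cup C_E),\qquad B_F=\overline{\aco}(\{b_t:t\in T\}\cup C_F).$$
Let $G$ be a bounded bilinear form such that $G(a_t,b_t)=1$ for all $t$, $|G(a_s,b_t)|<1$ for $s\neq t$, and $|G|\leq1/2$ on $C_E\times B_F$ and on $B_E\times C_F$. Then \textup{(E1)} and \textup{(E2)} hold.
\end{lemma}

\begin{proof}
Condition (E1) and the equality $\Vert G\Vert=1$ are clear. The sets $K_E:=\overline{\aco}\{a_t\}$ and $K_F:=\overline{\aco}\{b_t\}$ are compact. So every $a\in B_E$ can be written as $(1-p)k+pc$ with $k\in K_E$, $c\in\overline{\aco}\,C_E$ and $p\in[0,1]$. Then $G(a,b)\leq1-p/2$ for all $b\in B_F$. The same is true in the second variable.

Hence, if $G(a^m,b^m)\to1$, a subsequence converges to some $(a,b)\in K_E\times K_F$ with $G(a,b)=1$. Write $a=\int\theta a_s\,d\mu(\theta,s)$ and $b=\int\theta'b_t\,d\nu(\theta',t)$ for probability measures $\mu,\nu$ on $\{-1,1\}\times T$. Then $\theta\theta'G(a_s,b_t)=1$ almost everywhere, so $\mu\times\nu$ is concentrated on the diagonal. This forces $\mu$ and $\nu$ to be the same Dirac measure.
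\end{proof}

In the next two lemmas, $(a_t,b_t)_{t\in T}$ is an exposed family in $E\times F$, and $T_1,\ldots,T_n$ is a partition of $T$ into clopen sets.

\begin{lemma}\label{lem:local}
Let $P:X\to E$ and $Q:Y\to F$ be norm-one projections from Banach spaces $X\supseteq E$ and $Y\supseteq F$. Let $\lambda$ be a probability measure on $T$ with $\lambda_i:=\lambda(T_i)>0$ for all $i$, and put
$$z:=\int_Ta_t\otimes b_t\,d\lambda(t)\in B_{X\pten Y}.$$
Given $\eta>0$, let $\Sigma_\eta$ be the set of sums $\sum_{i=1}^n\lambda_i\,x_i\otimes y_i$, where $x_i\in B_X$ and $y_i\in B_Y$ satisfy
$$\Vert Px_i-a_{t_i}\Vert<\eta\quad\text{and}\quad\Vert Qy_i-b_{t_i}\Vert<\eta\quad\text{for some }t_i\in T_i.$$
Then $z$ has a relatively weakly open neighbourhood $W$ in $B_{X\pten Y}$ such that
$$W\subseteq\co(\Sigma_\eta)+\eta B_{X\pten Y}.$$
\end{lemma}

\begin{proof}
Take $G$ from (E2), and take $H_i$ from (E3) for the set $T_i$. Extend these forms to $X\times Y$ by composing with $P$ and $Q$. Let $L\geq1$ bound the norms of the $H_i$, and choose $\gamma>0$ with
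$$9nL\gamma<\min\{\eta,\lambda_1,\ldots,\lambda_n\}.$$
By (E2) there is $\delta>0$ such that every $(a,b)\in B_E\times B_F$ with $G(a,b)>1-\delta$ is at distance less than $\gamma$, in each coordinate, from some $\pm(a_t,b_t)$. The set
$$W:=\big\{w\in B_{X\pten Y}:G(w)>1-\delta\gamma,\ |H_i(w)-\lambda_i|<\gamma\text{ for }1\leq i\leq n\big\}$$
is relatively weakly open and contains $z$.

Let $w\in W$. There is a convex combination $\sum_j\mu_j\,x_j\otimes y_j\in W$, with $x_j\in B_X$ and $y_j\in B_Y$, at distance less than $\gamma$ from $w$. The indices with $G(x_j,y_j)\leq1-\delta$ have total weight less than $\gamma$. For these indices, replace $(x_j,y_j)$ by any pair $(a_t,b_t)$. For the others, change $(x_j,y_j)$ to $(-x_j,-y_j)$ if necessary. We obtain $w'=\sum_j\mu_j\,x_j\otimes y_j$ with $\Vert w-w'\Vert<3\gamma$, and points $s_j\in T$ with
$$\Vert Px_j-a_{s_j}\Vert<\gamma,\qquad\Vert Qy_j-b_{s_j}\Vert<\gamma.$$

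Put $m_i:=\sum_{s_j\in T_i}\mu_j=\sum_j\mu_jH_i(a_{s_j},b_{s_j})$. Then
$$|m_i-\lambda_i|\leq|m_i-H_i(w')|+|H_i(w'-w)|+|H_i(w)-\lambda_i|\leq2L\gamma+3L\gamma+\gamma\leq6L\gamma.$$
In particular $m_i>0$. Let $w_i:=m_i^{-1}\sum_{s_j\in T_i}\mu_j\,x_j\otimes y_j$. A sum of convex hulls is the convex hull of the sum, so $\sum_i\lambda_iw_i\in\co(\Sigma_\eta)$. Finally,
$$\Big\Vert w-\sum_i\lambda_iw_i\Big\Vert\leq3\gamma+\sum_i|m_i-\lambda_i|\leq9nL\gamma<\eta.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:disjoint}
Suppose that $E$ is separable, let $P:D(E)\to E$ be the natural projection, and let $\eps>0$. There are $0<\eta<\eps$ and pairwise disjoint sets $I_1,\ldots,I_n\subseteq\mathbb N$ with the following property. If $t\in T_i$, $x\in B_{D(E)}$ and $\Vert Px-a_t\Vert<\eta$, then
$$\Vert x-(a_t+\xi)\Vert<2\eps$$
for some $\xi\in B_{c_0}$ supported on $I_i$. The symmetric statement holds for $D(F)$ and $(b_t)$.
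\end{lemma}

\begin{proof}
We claim that, for some $0<\delta<1$, the sets
$$U_i:=\{a\in B_E:|G(a,b_t)|>1-\delta\text{ for some }t\in T_i\}$$
are pairwise disjoint. Otherwise there are $i\neq j$, a sequence $(a^m)$ in $B_E$, and convergent sequences $s_m\to s$ in $T_i$ and $t_m\to t$ in $T_j$, such that $|G(a^m,b_{s_m})|\to1$ and $|G(a^m,b_{t_m})|\to1$. By (E2) and (E1), a subsequence of $(a^m)$ converges both to $\pm a_s$ and to $\pm a_t$. This contradicts (E1).

Put $I_i:=\{k:u_k\in U_i\}$ and $\eta:=\delta\eps$. Let $t$ and $x=a+\zeta$ be as in the statement, and let $k\notin I_i$. Using $f:=G(\cdot,b_t)$ in \eqref{eq:DE}, we get
$$1\geq|f(a)|+|\zeta(k)|(1-|f(u_k)|)\geq1-\eta+\delta|\zeta(k)|.$$
So $|\zeta(k)|\leq\eps$ outside $I_i$, and $\xi:=\chi_{I_i}\zeta$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:pc}]
Let $X_0$ be a separable space containing $c_0$. Choose a biorthogonal system $(v_m,v_m^*)_{m\geq0}$ in $X_0\times X_0^*$ with $\sum_m\Vert v_m\Vert<\infty$. Let $T:=\{-1,1\}^{\mathbb N}$ with its Haar measure $\lambda$, and let $(w_m)_{m\geq0}$ be the Walsh functions, with $w_0=1$. Choose $c_m>0$ with $\sum_mc_m=1$ and $\sum_mc_m\Vert v_m^*\Vert^2<\infty$. Define
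$$a_t:=\sum_{m\geq0}w_m(t)v_m,\qquad G(a,b):=\sum_{m\geq0}c_m\,v_m^*(a)\,v_m^*(b).$$
The map $t\mapsto a_t$ is continuous and $G(a_t,a_t)=1$. If $s\neq t$, the numbers $w_m(s)w_m(t)$ take both signs, so $|G(a_s,a_t)|<1$.

Take $\rho>0$ such that $G(a,a)\leq1/4$ on $\rho B_{X_0}$. Let $E$ be $X_0$ with the equivalent norm whose unit ball is
$$B_E:=\overline{\aco}\big(\{a_t:t\in T\}\cup\rho B_{X_0}\big).$$
The form $G$ is positive semidefinite, so the Cauchy--Schwarz inequality gives $|G|\leq1/2$ on $\rho B_{X_0}\times B_E$. By Lemma \ref{lem:criterion}, the family $(a_t,a_t)_{t\in T}$ satisfies (E1) and (E2). It also satisfies (E3), because $w_m(t)=v_m^*(a_t)v_0^*(a_t)$ and the indicator of a clopen set is a finite linear combination of Walsh functions.

Put $X:=D(E)$. This space has the D2P by Lemma \ref{lem:DE}. It is isomorphic to $X_0\oplus c_0$, and hence to $X_0$, since $c_0$ is complemented in $X_0$ by Sobczyk's theorem. We will show that
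$$z:=\int_Ta_t\otimes a_t\,d\lambda(t)$$
is a point of weak-to-norm continuity of $B_{X\pten X}$.

Fix $\eps>0$ and put $C:=\sum_m\Vert v_m\Vert_E$. Partition $T$ into clopen sets $T_1,\ldots,T_n$ of measure $1/n$, in such a way that $(2C+1)/n<\eps$ and $\Vert a_s-a_t\Vert<\eps$ whenever $s$ and $t$ lie in the same set. Take $\eta$ and $I_1,\ldots,I_n$ from Lemma \ref{lem:disjoint}, and then $W$ from Lemma \ref{lem:local}.

By Lemma \ref{lem:disjoint}, each element of $\Sigma_\eta$ is within distance $6\eps$ of a tensor
$$y=\frac1n\sum_{i=1}^n(a_{t_i}+\xi_i)\otimes(a_{t_i}+\xi_i'),$$
where $t_i\in T_i$ and $\xi_i,\xi_i'\in B_{c_0}$ are supported on $I_i$. We estimate the four terms of $y$ separately. By the choice of the partition and by \eqref{eq:average},
$$\Big\Vert\frac1n\sum_ia_{t_i}\otimes a_{t_i}-z\Big\Vert\leq2\eps,\qquad\Big\Vert\frac1n\sum_i\xi_i\otimes\xi_i'\Big\Vert\leq\frac1n.$$
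Moreover,
$$\Big\Vert\frac1n\sum_ia_{t_i}\otimes\xi_i'\Big\Vert=\frac1n\Big\Vert\sum_{m\geq0}v_m\otimes\sum_iw_m(t_i)\xi_i'\Big\Vert\leq\frac Cn,$$
and the other mixed term satisfies the same bound. Thus $\Vert y-z\Vert\leq3\eps$.

It follows that $\co(\Sigma_\eta)$ lies in the ball of centre $z$ and radius $9\eps$. Therefore $\Vert w-z\Vert\leq10\eps$ for every $w\in W$, which completes the proof.
\end{proof}

\section{One factor with the Daugavet property is not enough}\label{sec:mixed}

To prove Theorem \ref{theo:mixed} we need a counterpart of $D(E)$ with the Daugavet property. Given a separable Banach space $E$, let $K:=(B_{E^*},w^*)\times[0,1]$ and $K_0:=B_{E^*}\times\{0\}$. Regarding $E$ as a subspace of $C(B_{E^*})$, put
$$\Lambda(E):=\{g\in C(K):g(\cdot,0)\in E\}.$$
This is a separable Banach space. We identify $E$ with the functions in $\Lambda(E)$ that do not depend on the second variable. Then $Pg:=g(\cdot,0)$ is a norm-one projection onto $E$, and its kernel is $C_0(K\setminus K_0)$.

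\begin{lemma}\label{lem:Lambda}
The space $\Lambda(E)$ has the Daugavet property. Moreover, let $Y$ be a Banach space, $y_1,\ldots,y_n\in Y$ and $d_1,\ldots,d_n\in B_{\ker P}$. Then, in $\Lambda(E)\pten Y$,
\begin{equation}\label{eq:L1}
\Big\Vert\sum_{i=1}^nd_i\otimes y_i\Big\Vert\leq\sup_U\sum_{i=1}^n\Vert Uy_i\Vert\leq\sqrt{2n}\ \max_{\theta_i=\pm1}\Big\Vert\sum_{i=1}^n\theta_iy_i\Big\Vert,
\end{equation}
where $U$ runs through the contractions from $Y$ into $L_1$-spaces.
\end{lemma}

\begin{proof}
The first assertion follows from the classical argument for $C(K)$. Take $g\in S_{\Lambda(E)}$, a slice $S$, an element $h\in S$ and $\eps>0$. For some sign $\theta$, the open set $\{\theta g>1-\eps\}\setminus K_0$ is non-empty. Choose norm-one continuous functions $\beta_m\geq0$ with pairwise disjoint supports inside this set. The functions $h_m:=(1-\beta_m)h+\theta\beta_m$ belong to $B_{\Lambda(E)}$ and converge to $h$ pointwise, hence weakly. So $h_m\in S$ for large $m$, and $\Vert g+h_m\Vert>2-\eps$.

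A norm-one bilinear form on $\Lambda(E)\times Y$ induces a contraction from $Y$ into $(\ker P)^*$, which is an $L_1$-space. This gives the first inequality in \eqref{eq:L1}. The second one follows from the inequalities of Cauchy--Schwarz and Khintchine:
$$\sum_i\Vert Uy_i\Vert\leq\sqrt n\,\Big\Vert\Big(\sum_i|Uy_i|^2\Big)^{1/2}\Big\Vert\leq\sqrt{2n}\ \mathbb E\Big\Vert\sum_i\theta_iUy_i\Big\Vert.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:mixed}]
Let $(a_i)$ and $(b_i)$ be the unit vector bases of $\ell_{3/2}$ and $\ell_3$. Let $E$ and $F$ be these two spaces with the equivalent norms given by
$$B_E:=\overline{\aco}\big(\{a_i:i\in\mathbb N\}\cup\tfrac12B_{\ell_{3/2}}\big),\qquad B_F:=\overline{\aco}\big(\{b_i:i\in\mathbb N\}\cup\tfrac12B_{\ell_3}\big).$$
Then $X:=\Lambda(E)$ has the DP and $Y:=D(F)$ has the D2P.

Fix $n\in\mathbb N$ and $\eps>0$. By H\"older's inequality, Lemma \ref{lem:criterion} applies to the family $(a_i,b_i)_{i\leq n}$ and the form $G(a,b):=\sum_{i\leq n}a(i)b(i)$. Here $C_E$ and $C_F$ consist of the remaining generators of the two balls. The forms $a(i)b(i)$ give (E3), so the family is exposed.

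Use the partition into singletons and the uniform measure, so that $z=\frac1n\sum_{i\leq n}a_i\otimes b_i$. Take $\eta$ from Lemma \ref{lem:disjoint} applied to $D(F)$, and then $W$ from Lemma \ref{lem:local}.

Let $w=\frac1n\sum_ix_i\otimes y_i\in\Sigma_\eta$ and put $d_i:=x_i-Px_i\in2B_{\ker P}$. Then $\Vert x_i-(a_i+d_i)\Vert<\eps$. Also, there are disjointly supported $\xi_i\in B_{c_0}$ with $\Vert y_i-(b_i+\xi_i)\Vert<2\eps$. For every choice of signs,
$$\Big\Vert\sum_{i=1}^n\theta_ia_i\Big\Vert\leq2n^{2/3},\qquad\Big\Vert\sum_{i=1}^n\theta_i(b_i+\xi_i)\Big\Vert\leq2n^{1/3}+1\leq3n^{1/3}.$$
Hence \eqref{eq:average} and \eqref{eq:L1} yield
\begin{align*}
\Vert w-z\Vert&\leq4\eps+\frac1n\Big\Vert\sum_ia_i\otimes\xi_i\Big\Vert+\frac1n\Big\Vert\sum_id_i\otimes(b_i+\xi_i)\Big\Vert\\
&\leq4\eps+2n^{-1/3}+6\sqrt2\,n^{-1/6}\leq4\eps+11n^{-1/6}.
\end{align*}
Thus $\diam W\leq10\eps+22n^{-1/6}$, which can be made as small as we wish.
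\end{proof}

\section{Further consequences}\label{sec:further}

We now fix $Y$ and ask when tensoring with it preserves the D2P. The spaces $D(\ell_1)$ and $\Lambda(\ell_1)$ serve as test spaces, thanks to the following observation. In this section $(a_i)$ denotes the unit vector basis of $\ell_1$.

\begin{lemma}\label{lem:strexp}
Let $y_1,\ldots,y_n$ be strongly exposed points of $B_Y$, with $y_i\neq\pm y_j$ for $i\neq j$. Then $(a_i,y_i)_{i\leq n}$ is an exposed family in $\ell_1\times Y$.
\end{lemma}

\begin{proof}
Let $y_i^*\in S_{Y^*}$ strongly expose $y_i$. Condition (E1) is clear, and the forms $a(i)y_i^*(y)$ give (E3). Let $G$ be the sum of these forms, which has norm one.

Suppose that $G(a^m,y^m)\to1$ with $(a^m,y^m)\in B_{\ell_1}\times B_Y$. Then $\max_i|y_i^*(y^m)|\to1$. So, along a subsequence, $y^m\to\theta y_i$ for some $i$ and some sign $\theta$. Since $|y_j^*(y_i)|<1$ for $j\neq i$, it follows that $a^m\to\theta a_i$. This proves (E2).
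\end{proof}

\subsection{Factors which preserve the D2P}

The hypothesis of the next theorem holds in every space with the Radon--Nikod\'ym property, and in particular in every reflexive space.

\begin{theorem}\label{theo:l1}
Suppose that $B_Y$ is the closed convex hull of its strongly exposed points. The following are equivalent:
\begin{enumerate}
\item $X\pten Y$ has the D2P whenever $X$ has the D2P.
\item $D(\ell_1)\pten Y$ has the D2P.
\item $Y$ is isometric to $\ell_1(\Gamma)$ for some set $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma \ref{lem:DE}.

(2)$\Rightarrow$(3). Let $y_1,\ldots,y_n$ be as in Lemma \ref{lem:strexp}, let $\eps>0$, and put $z:=\frac1n\sum_ia_i\otimes y_i$. Apply Lemma \ref{lem:disjoint}, and then Lemma \ref{lem:local} with $Q$ the identity of $Y$. Each element of $\Sigma_\eta$ is within distance $3\eps$ of a tensor $z+\frac1n\sum_i\xi_i\otimes y_i$, where the $\xi_i\in B_{c_0}$ have disjoint supports. By \eqref{eq:average},
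$$2=\diam W\leq8\eps+\frac2n\,\mathbb E\Big\Vert\sum_i\theta_iy_i\Big\Vert.$$
Hence $\Vert\sum_i\theta_iy_i\Vert=n$ for all signs. This means that $y_1,\ldots,y_n$ is isometrically equivalent to the basis of $\ell_1^n$. Choose one point from each pair $\pm y$ of strongly exposed points. The resulting family spans a dense subspace of $Y$ and is isometrically equivalent to the basis of some $\ell_1(\Gamma)$.

(3)$\Rightarrow$(1). This is the known stability of the D2P under $\ell_1$-sums. A non-empty relatively weakly open subset of the unit ball of $\ell_1(\Gamma,X)$ contains a set $\sum_i\lambda_iW_i\otimes e_{\gamma_i}$. Here the $\lambda_i$ are finitely many convex weights, the $\gamma_i$ are distinct, and the $W_i\subseteq B_X$ are non-empty and relatively weakly open. This set has diameter $\sum_i\lambda_i\diam W_i=2$.
\end{proof}

\subsection{Factors with the Daugavet property and embeddings into $L_1$}

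Let $\omega(X)$ be the infimum of the diameters of the non-empty relatively weakly open subsets of $B_X$. Let $c_1(Y)\in[1,\infty]$ be the infimum of $\Vert U\Vert\Vert U^{-1}\Vert$ over all isomorphic embeddings $U$ of $Y$ into $L_1$-spaces. Embeddability into $L_1$ appeared in \cite{llr2} as a condition for octahedrality of tensor products. It also governs the size of weakly open sets, through an exact formula.

\begin{theorem}\label{theo:L1}
Let $Y$ be a Banach space. If $X$ has the Daugavet property, then
$$\omega(X\pten Y)\geq\frac2{c_1(Y)}.$$
If the strongly exposed points of $B_Y$ are dense in $S_Y$, then equality holds for $X=\Lambda(\ell_1)$.
\end{theorem}

\begin{proof}
Let $U:Y\to L_1(\mu)$ satisfy $c\Vert y\Vert\leq\Vert Uy\Vert\leq\Vert y\Vert$ for all $y$. A non-empty relatively weakly open set $W\subseteq B_{X\pten Y}$ contains a set $\sum_{i=1}^n\lambda_iW_i\otimes y_i$, where the $\lambda_i$ are convex weights, $y_i\in S_Y$, and the $W_i\subseteq B_X$ are non-empty and relatively weakly open. Given $\eps>0$, repeated use of \eqref{eq:shv} provides $x_i,x_i'\in W_i$ such that
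$$\Big\Vert\sum_i(s_ix_i+s_i'x_i')\Big\Vert\geq(1-\eps)\sum_i(|s_i|+|s_i'|)$$
for all scalars $s_i,s_i'$. Since $I\otimes U:X\pten Y\to L_1(\mu,X)$ is a contraction,
$$\diam W\geq\int\Big\Vert\sum_i\lambda_i(Uy_i)(t)\,(x_i-x_i')\Big\Vert\,d\mu(t)\geq2(1-\eps)\sum_i\lambda_i\Vert Uy_i\Vert\geq2(1-\eps)c.$$
This proves the inequality.

Now let $X=\Lambda(\ell_1)$ and write $\omega(X\pten Y)=2c$. We may assume that $c>0$, and we must show that $c_1(Y)\leq1/c$. Let $y_1,\ldots,y_n$ be as in Lemma \ref{lem:strexp}, let $\lambda_i>0$ be convex weights, and let $\eta>0$. By Lemma \ref{lem:local}, some non-empty relatively weakly open subset of the unit ball lies within distance $2\eta$ of
$$\co\Big\{\sum_i\lambda_i\,x_i\otimes y_i:x_i\in B_X,\ \Vert Px_i-a_i\Vert<\eta\Big\}.$$
If $x_i$ and $x_i'$ are two admissible choices, then $x_i-x_i'$ is within distance $2\eta$ of an element of $(2+2\eta)B_{\ker P}$. So \eqref{eq:L1} gives
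$$2c\leq(2+2\eta)\sup_U\sum_i\lambda_i\Vert Uy_i\Vert+6\eta.$$
Therefore $\sup_U\sum_i\lambda_i\Vert Uy_i\Vert\geq c$, and by continuity this holds for all convex weights.

The vectors $(\Vert Uy_i\Vert)_{i\leq n}$ form a convex subset of $[0,1]^n$, because an $\ell_1$-sum of two $L_1$-spaces is an $L_1$-space. By the minimax theorem, for each $\eps>0$ there is a contraction $U$ into an $L_1$-space with $\Vert Uy_i\Vert>c-\eps$ for all $i$.

Ultraproducts of $L_1$-spaces are $L_1$-spaces \cite{heinrich}. Taking an ultraproduct over the finite sets of strongly exposed points and over $\eps$, we obtain a contraction $U$ into an $L_1$-space with $\Vert Uy\Vert\geq c$ for every strongly exposed point $y$. By density, this holds for all $y\in S_Y$. Thus $c_1(Y)\leq1/c$.
\end{proof}

In a locally uniformly rotund space, every point of the unit sphere is strongly exposed. Also, for $c=1$ the operator obtained at the end of the proof is an isometry. This gives our last result.

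\begin{corollary}
Let $Y$ be locally uniformly rotund. Then $X\pten Y$ has the D2P for every $X$ with the Daugavet property if, and only if, $Y$ embeds isometrically into an $L_1$-space.
\end{corollary}

\begin{remark}
For $1<p\leq2$, it follows that $X\pten\ell_p$ has the D2P whenever $X$ has the DP. For $2<p<\infty$ we have $c_1(\ell_p)=\infty$, so $\omega(\Lambda(\ell_1)\pten\ell_p)=0$. In this range even $\Lambda(\ell_1)\pten\ell_p^3$ fails the D2P, because $\ell_p^3$ does not embed isometrically into $L_1$ \cite{dor}.

By the result of \cite{rueda24} recalled in the Introduction, $\Lambda(\ell_1)$ is therefore a space with the DP which fails the weak operator Daugavet property. The first space of this kind was found in \cite{hamad1}.
\end{remark}

\end{document}
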